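\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\uA}{\underline{A}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Ainv}{\Ascr_{\mathrm{inv}}}
\newcommand{\Asing}{\Ascr_{\mathrm{sing}}}
\newcommand{\Wscr}{\mathscr{W}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Limit laws for singular random cocycles]{Random 2D cocycles with singular components:\\ a short proof of the limit laws}
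\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duarte, Dur\~aes, Graxinha and Klein proved a large deviations estimate and a central limit theorem for almost every Bernoulli or Markov cocycle generated by finitely many $2\times2$ matrices, some invertible and some of rank one. We give an elementary proof of both results. A union bound shows that, for almost every cocycle, no product is smaller than an exponential of its length. Erasing the excursions from one singular symbol then reduces both limit laws to sums of independent random variables. The argument improves the large deviations bound from $e^{-cn^{1/3}}$ to $e^{-cn}$, and it removes the sign condition on the determinants and the extra mixing hypothesis in the Markov central limit theorem.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $\Pi_n$ be the product of the first $n$ terms of a bounded, stationary and ergodic sequence of random matrices. Furstenberg and Kesten~\cite{FK60} showed that $\frac1n\log\norm{\Pi_n}$ converges almost surely to a constant in $[-\infty,\infty)$, the first Lyapunov exponent. As with any law of large numbers, one would like to bound the probability of a deviation from the limit and to describe the typical fluctuations. These are the roles of a large deviations type (LDT) estimate and of a central limit theorem (CLT).

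For independent invertible matrices, both go back to Le Page~\cite{LP82}, and Barrientos and Malicet~\cite{BM26} recently obtained them assuming only an exponential moment and a simple top exponent. Singular factors bring a new difficulty: one step can shrink a vector by an arbitrarily large factor, or annihilate it. This note concerns the model of Duarte, Dur\~aes, Graxinha and Klein~\cite{DDGK1,DDGK2}, in which singular and invertible factors both occur.

\smallskip

Split the alphabet $\Ascr=\{1,\dots,k\}$ into two nonempty sets $\Asing$ and $\Ainv$. Let $P=(p_{ij})$ be a primitive stochastic matrix, where $p_{ij}$ is the probability of the transition $j\to i$. Let $\mu$ be the associated stationary Markov measure on $X=\Ascr^\Z$, and write $\E$ for integration against $\mu$. The Bernoulli case is $p_{ij}=p_i>0$. Our space of cocycles is the manifold
\begin{align*}
\Mscr:=\big\{\uA=(A_1,\dots,A_k)\in\Mat_2(\R)^k\colon\ &\rank A_i=1\ \text{ for } i\in\Asing,\\
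&\det A_j\ne0\ \text{ for } j\in\Ainv\big\},
\end{align*}
with its Lebesgue measure class. The iterates of $\uA\in\Mscr$ are $A^n(\omega):=A_{\omega_n}\cdots A_{\omega_1}$, and $L_1(\uA)$ is the almost sure limit of $\frac1n\log\norm{A^n}$. Norms are Euclidean.

\begin{theorem}\label{thm ldt}
Lebesgue almost every $\uA\in\Mscr$ has $L_1(\uA)>-\infty$ and admits a constant $c>0$ such that, for all $\varepsilon>0$ and $n\ge1$,
\[
\mu\Big\{\omega\in X\colon\Big|\frac1n\log\norm{A^n(\omega)}-L_1(\uA)\Big|>\varepsilon\Big\}\le4\,e^{-c\,\varepsilon^2n}.
\]
\end{theorem}

\begin{theorem}\label{thm clt}
Lebesgue almost every $\uA\in\Mscr$ has $L_1(\uA)>-\infty$ and admits a constant $\sigma>0$ such that
\[
\frac{\log\norm{A^n}-n\,L_1(\uA)}{\sigma\sqrt n}\stackrel{d}{\longrightarrow}\Nscr(0,1).
\]
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of~\cite{DDGK2}; see Table~\ref{table}. The constants $c$ and $\sigma$ are given explicitly in Section~\ref{stat}.

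\begin{table}[ht]
\begin{tabular}{|l||c|c|}
\hline
 & \cite{DDGK2} & This note\\
\hline\hline
LDT bound & $C\,e^{-c_0(\varepsilon)\,n^{1/3}}$ & $4\,e^{-c\,\varepsilon^2n}$\\
\hline
Invertible components & $\det>0$ & $\det\neq0$\\
\hline
Subshift on $\Ainv$ (Markov CLT) & mixing & arbitrary\\
\hline
\end{tabular}
\medskip
\caption{Comparison of the statements.}\label{table}
\end{table}

The proofs in~\cite{DDGK2} are based on the Markov operator of the projective action. They use its stationary measure, its uniform ergodicity, a Furstenberg-type formula, and abstract limit theorems of Cai--Duarte--Klein and Gordin--Liv\v sic. Since the relevant observable is unbounded, it is truncated, and bad parameters are removed at each scale along a winding family of cocycles. The positivity of the variance relies on the dichotomy of~\cite{DDGK1}.

We use none of these tools. Our proof rests on three observations.
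\begin{enumerate}
\item If only the kernels of the singular matrices are moved, the vectors that must avoid these kernels stay fixed. One union bound then gives $\norm{A_{w_n}\cdots A_{w_1}}\ge e^{-Kn}$ for \emph{all} words $w$, for almost every cocycle.
\item A block between two occurrences of one singular symbol can be erased at the cost of a scalar factor. These factors are independent. The word that remains is short, and (1) controls both the factors and this word.
\item Zero variance forces an equation that is destroyed by rescaling one singular matrix.
\end{enumerate}
From probability theory we need only the strong Markov property, the law of large numbers and the CLT for i.i.d.\ sums, and the maximal inequalities of Doob and Kolmogorov.

\smallskip

The ingredients have precedents. Cutting a product at a rank one factor was used to compute Lyapunov exponents by Pincus~\cite{Pi85}, Lima and Rahibe~\cite{LR94} and Moshe~\cite{Mo06}, and to compute moment exponents by Finch, Bai and Sebah~\cite{FBS08}. The renewal structure is also pointed out in~\cite[Section~2]{DDGK2}, where it yields formulas for the stationary measure and for $L_1$. When all factors are singular, CLTs were obtained from a scalar factorization in~\cite{MP20,BGMNV24}. Deriving limit laws from the excursions of a Markov chain is Doeblin's method~\cite{Do38}, and we handle the random number of excursions as Anscombe~\cite{An52} and R\'enyi~\cite{Re57} do. Observation (1) says that the lower spectral radius of $\uA$ is positive. Morris~\cite{Mor15} proved this, by a Borel--Cantelli argument, for almost every pair formed by a rank one matrix and a matrix with non-real eigenvalues. The contribution of this note is to see that such a deterministic bound is easy to obtain on all of $\Mscr$, and that it makes the classical method apply directly.

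\smallskip

Section~\ref{reduction} establishes (1) and (2), and Section~\ref{stat} completes the proofs of Theorems~\ref{thm ldt} and~\ref{thm clt}. Section~\ref{families} is a supplement, not needed for these theorems, which recovers the versions for one-parameter families also given in~\cite{DDGK2}.

\section{Reduction to independent sums}\label{reduction}

For a word $w=w_1\dots w_n$ in $\Ascr$, put $|w|:=n$ and $A_w:=A_{w_n}\cdots A_{w_1}$. The empty word corresponds to the identity matrix. A word is \emph{admissible} if all of its transitions have positive probability. Let $\Wscr$ be the set of all words in $\Ainv$, including the empty one.

For $i\in\Asing$ write
\[
A_iv=\ip{\ell_i}{v}\,r_i,\qquad\text{with }\norm{\ell_i}=1\text{ and }r_i\ne0 .
\]
The map $(r,\ell)\mapsto r\ell^{T}$ is a smooth double covering of the rank one matrices by $(\R^2\setminus\{0\})\times S^1$. To show that a subset of $\Mscr$ is null, we may therefore treat the $r_i$, the $\ell_i$ and the invertible components as independent coordinates.

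\subsection{Tame cocycles}

\begin{definition}
A cocycle $\uA\in\Mscr$ is \emph{tame}, with constant $K>0$, if
\begin{equation}\label{tame}
\big|\log\norm{A_w}\big|\le K\,|w|\qquad\text{for every word }w.
\end{equation}
\end{definition}

\begin{lemma}\label{lem angle}
The cocycle $\uA$ is tame if, for some $\gamma\in(0,1)$,
\begin{equation}\label{angle}
|\ip{\ell_i}{A_ur_j}|\ge\gamma^{|u|+1}\,\norm{A_ur_j}\qquad\text{for all }i,j\in\Asing,\ u\in\Wscr.
\end{equation}
\end{lemma}

\begin{proof}
Let $M\ge1$ bound the norms of all components of $\uA$, the norms of the inverses of the invertible ones, and the numbers $1/\norm{r_i}$. Then $\norm{A_w}\le M^{|w|}$ for every $w$, and $\norm{A_w}\ge M^{-|w|}$ for $w\in\Wscr$.

Any other word has the form $w=u_0i_1u_1\dots i_mu_m$ with $i_h\in\Asing$ and $u_h\in\Wscr$. Take a unit vector $v$ such that $A_{u_0}v$ is parallel to $\ell_{i_1}$, and apply the letters of $w$ to it one at a time. The letter $i_1$ and each invertible letter multiply the length by at least $1/M$. For $h\ge1$, the letter $i_{h+1}$ acts on a multiple of $A_{u_h}r_{i_h}$, so by~\eqref{angle} it multiplies the length by at least $\gamma^{|u_h|+1}/M$. Hence $\norm{A_w}\ge(\gamma/M)^{|w|}$, and~\eqref{tame} holds with $K=\log(M/\gamma)$.
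\end{proof}

\begin{proposition}\label{prop tame}
Lebesgue almost every $\uA\in\Mscr$ is tame.
\end{proposition}

\begin{proof}
Fix the invertible components and the vectors $r_j$. This fixes all the vectors $A_ur_j$ in~\eqref{angle}, and they are nonzero. Choose the $\ell_i$ independently and uniformly on $S^1$. For a unit vector $v$ and $\delta\in(0,1)$, the event $|\ip{\ell_i}{v}|<\delta$ has probability $\frac2\pi\arcsin\delta\le\delta$. So for $\gamma<1/k$, condition~\eqref{angle} fails with probability at most
\[
k^2\sum_{n\ge0}k^n\gamma^{n+1}=\frac{k^2\gamma}{1-k\gamma},
\]
which tends to $0$ with $\gamma$. Lemma~\ref{lem angle} and Fubini's theorem finish the proof.
\end{proof}

\subsection{Erasing excursions}

Fix any symbol $s\in\Asing$. An \emph{excursion} is a word $u$ that does not contain $s$ and for which $sus$ is admissible. It may be empty, and it may contain other singular symbols. Since $A_s$ has rank one,
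\begin{equation}\label{erase}
A_{sus}=\lambda(u)\,A_s,\qquad\text{where }\lambda(u):=\ip{\ell_s}{A_ur_s}.
\end{equation}

Let $T_0<T_1<\cdots$ be the times $t\ge1$ at which $\omega_t=s$. For $i\ge1$, let $U_i$ be the word read strictly between the times $T_{i-1}$ and $T_i$, and put $\tau_i:=T_i-T_{i-1}=|U_i|+1$. By the strong Markov property, $U_1,U_2,\dots$ are i.i.d., and their possible values are exactly the excursions. Define
\[
N_n:=\#\{i\ge1\colon T_i\le n\},\qquad R_n:=n-(\tau_1+\dots+\tau_{N_n}).
\]

\begin{lemma}\label{lem tails}
There is $a\in(0,1)$, depending only on $P$ and $s$, such that $\E\,e^{a\tau_1}\le2$ and $\E\,e^{aR_n}\le2$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By primitivity there are $d\ge1$ and $\rho\in(0,1)$ such that, from any state, the chain avoids $s$ for the next $d$ steps with probability at most $\rho$. Thus $\mu\{T_0>m\}$ and $\mu\{\tau_1>m\}$ are at most $\rho^{\lfloor m/d\rfloor}$.

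If $s$ occurs among the first $m$ and among the last $m$ letters of $\omega_1\dots\omega_n$, then $R_n=T_0+n-T_{N_n}<2m$. By stationarity, $\mu\{R_n\ge2m\}\le2\,\mu\{T_0>m\}$. So $\tau_1$ and all the $R_n$ obey a common exponential tail bound, and any small enough $a$ works.
\end{proof}

Now let $\uA$ be tame with constant $K$. By~\eqref{erase} we have $A_{s(us)^m}=\lambda(u)^mA_s$. Apply~\eqref{tame} to this word, divide by $m$ and let $m\to\infty$ to get
\[
\big|\log|\lambda(u)|\big|\le K\,(|u|+1).
\]
We may therefore define
\[
L:=\frac{\E\log|\lambda(U_1)|}{\E\,\tau_1},\qquad Y_i:=\log|\lambda(U_i)|-L\,\tau_i,\qquad S_m:=\sum_{i=1}^mY_i .
\]
Then $|L|\le K$, and the $Y_i$ are i.i.d.\ with
\begin{equation}\label{Y}
\E\,Y_i=0,\qquad|Y_i|\le2K\tau_i.
\end{equation}

\begin{proposition}\label{prop reduction}
If $\uA$ is tame with constant $K$, then almost surely, for all $n\ge1$,
\[
\big|\log\norm{A^n}-nL-S_{N_n}\big|\le2KR_n.
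\]
\end{proposition}

\begin{proof}
Delete the blocks $U_1s,\dots,U_{N_n}s$ from $\omega_1\dots\omega_n$. The remaining word $w$ has length $R_n$. Each deleted block follows a letter $s$, so~\eqref{erase} gives
\begin{equation}\label{factor}
A^n(\omega)=\lambda(U_1)\cdots\lambda(U_{N_n})\,A_w.
\end{equation}
Hence $\log\norm{A^n}-nL-S_{N_n}=\log\norm{A_w}-LR_n$, and~\eqref{tame} applies.
\end{proof}

\section{Statistical properties}\label{stat}

\subsection{Large deviations estimates}

\begin{theorem}\label{tame ldt}
If $\uA$ is tame with constant $K$, then $L_1(\uA)=L$ and, for all $\varepsilon>0$ and $n\ge1$,
\[
\mu\Big\{\Big|\frac1n\log\norm{A^n}-L\Big|>\varepsilon\Big\}\le4\exp\Big(-\frac{a^2}{64K^2}\,\varepsilon^2n\Big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop reduction}, it suffices to bound the probability that $D_n:=|S_{N_n}|+2KR_n$ exceeds $\varepsilon n$. By~\eqref{Y} we have $D_n\le2Kn$, so we may assume that $\varepsilon\le2K$. Put
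\[
\xi_i:=\frac{a\,Y_i}{2K},\qquad\delta:=\frac{a\,\varepsilon}{4K}<1 .
\]
Since $\E\,\xi_1=0$ and $|\xi_1|\le a\tau_1$, the exponential series and Lemma~\ref{lem tails} give, for $|x|\le1$,
\[
\E\,e^{x\xi_1}\le1+x^2\big(\E\,e^{a\tau_1}-1\big)\le e^{x^2}.
\]
Doob's inequality for the two submartingales $\exp\big(\pm\frac\delta2(\xi_1+\dots+\xi_m)\big)$ yields
\[
\mu\Big\{\max_{m\le n}|\xi_1+\dots+\xi_m|>\delta n\Big\}\le2\,e^{-\delta^2n/2}\,e^{\delta^2n/4}=2\,e^{-\delta^2n/4}.
\]
Lemma~\ref{lem tails} and Markov's inequality yield
\[
\mu\{aR_n>\delta n\}\le2\,e^{-\delta n}\le2\,e^{-\delta^2n/4}.
\]
Since $N_n\le n$, outside these two events both terms of $D_n$ are at most $2K\delta n/a=\varepsilon n/2$. This proves the estimate. In particular $\frac1n\log\norm{A^n}\to L$ in probability, so $L_1(\uA)=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ldt}]
Combine Proposition~\ref{prop tame} and Theorem~\ref{tame ldt}.
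\end{proof}

\subsection{Central limit theorem}

\begin{theorem}\label{tame clt}
If $\uA$ is tame, then
\[
\frac{\log\norm{A^n}-nL}{\sqrt n}\stackrel{d}{\longrightarrow}\Nscr(0,\sigma^2),\qquad\text{where }\sigma^2:=\frac{\E\,Y_1^2}{\E\,\tau_1}<\infty.
\]
Moreover, $\sigma=0$ if and only if
\begin{equation}\label{degenerate}
\log|\lambda(u)|=L\,(|u|+1)\qquad\text{for every excursion }u.
\end{equation}
\end{theorem}

\begin{proof}
The variance is finite by~\eqref{Y} and Lemma~\ref{lem tails}, and~\eqref{degenerate} says exactly that $Y_1=0$ almost surely.

Put $m_n:=\lfloor n/\E\,\tau_1\rfloor$. The classical CLT gives $S_{m_n}/\sqrt n\stackrel{d}{\to}\Nscr(0,\sigma^2)$, and Lemma~\ref{lem tails} gives $R_n/\sqrt n\to0$ in probability. By Proposition~\ref{prop reduction}, it remains to show that $(S_{N_n}-S_{m_n})/\sqrt n\to0$ in probability.

Almost surely $T_m/m\to\E\,\tau_1$, and $T_{N_n}\le n<T_{N_n+1}$ for $n\ge T_0$. Hence $(N_n-m_n)/n\to0$ almost surely. For $\eta>0$, Kolmogorov's inequality, used on each side of $m_n$, gives
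\[
\mu\big\{|S_{N_n}-S_{m_n}|>\eta\sqrt n\big\}\le\mu\big\{|N_n-m_n|>\eta^3n\big\}+2\eta\,\E\,Y_1^2.
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm clt}]
By Proposition~\ref{prop tame} and Theorems~\ref{tame ldt} and~\ref{tame clt}, we only need to show that the tame cocycles satisfying~\eqref{degenerate} form a null set.

There are two excursions $u,u'$ of different lengths. Otherwise $\tau_1$ would be constant. As $P$ is aperiodic, this constant would be $1$, so $s$ would be absorbing, which is impossible for a primitive matrix with $k\ge2$.

Condition~\eqref{degenerate} implies that $\lambda(u)\lambda(u')\ne0$ and
\begin{equation}\label{two}
\frac{\log|\lambda(u)|}{|u|+1}=\frac{\log|\lambda(u')|}{|u'|+1}.
\end{equation}
Replace $r_s$ by $e^tr_s$ and keep the other coordinates fixed. Neither $u$ nor $u'$ contains $s$, so both numerators increase by $t$. The denominators differ, so~\eqref{two} holds for at most one $t\in\R$. By Fubini's theorem, in polar coordinates for $r_s$, it holds only on a null set.
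\end{proof}

\section{One-parameter families}\label{families}

Let $\Lambda$ be a compact interval and let $\Lambda\ni t\mapsto\uA(t)\in\Mscr$ be a smooth family. We make the assumptions of~\cite[Section~3]{DDGK2}, which read as follows in our notation.
\begin{enumerate}
\item[(H1)] The singular components are independent of $t$, and $\ip{\ell_i}{r_j}\ne0$ for all $i,j\in\Asing$.
\item[(H2)] The invertible components have positive determinant. There is $b>0$ such that, for all $j\in\Ainv$ and $v\neq0$, the polar angle of $A_j(t)v$ has $t$-derivative at least $b$.
\end{enumerate}
Call $\Ainv$ \emph{connected} if any two of its symbols, equal or not, are joined by an admissible path of positive length inside $\Ainv$. This holds in the Bernoulli case, and whenever the transition graph induced on $\Ainv$ is mixing.

\begin{theorem}\label{thm families}
Assume \textup{(H1)} and \textup{(H2)}. For almost every $t\in\Lambda$ the cocycle $\uA(t)$ is tame, so Theorems~\ref{tame ldt} and~\ref{tame clt} apply to it. If $\Ainv$ is connected, then $\sigma>0$ for all but finitely many of the tame parameters.
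\end{theorem}

\begin{proof}
Let $u\in\Wscr$ be nonempty, let $v\ne0$, and let $\theta(t)$ be a continuous polar angle of $A_u(t)v$. By the chain rule, $\theta'$ is a sum of $|u|$ terms. Each is the angular speed of one letter, multiplied by the derivatives of the actions of the later letters on angles. These derivatives are positive because the determinants are. By (H2) and compactness, there is $C\ge1$, depending only on the family, such that
\begin{equation}\label{speed}
b\le\theta'(t)\le|u|\,C^{|u|}.
\end{equation}

\emph{Tameness.} Take $v=r_j$. The inequality in~\eqref{angle} fails when $\theta(t)$ lies in a certain interval modulo $\pi$, of length at most $\pi\gamma^{|u|+1}$. By~\eqref{speed}, $\theta(\Lambda)$ meets at most $|\Lambda|\,|u|\,C^{|u|}/\pi+2$ translates of this interval, and $\theta$ crosses each of them with speed at least $b$. For the empty word, \eqref{angle} holds for small $\gamma$ by (H1). So for small $\gamma$, the set of $t$ at which~\eqref{angle} fails has measure at most
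\[
\frac{k^2}{b}\sum_{n\ge1}k^n\big(|\Lambda|\,n\,C^n+2\pi\big)\,\gamma^{n+1}.
\]
This tends to $0$ with $\gamma$, and Lemma~\ref{lem angle} applies.

\emph{Variance.} Choose admissible transitions $s\to j$ and $j'\to i$ with $s,i\in\Asing$ and $j,j'\in\Ainv$, and use this $s$ to define excursions. By connectedness there are $u,u'\in\Wscr$ such that $u$ begins with $j$, ends with $j'$, and $uu'u$ is admissible. Let $zs$ be a shortest admissible word from $i$ to $s$, with $z$ empty if $i=s$. Then $(uu')^nuz$ is an excursion for every $n\ge0$, and
\[
\lambda\big((uu')^nuz\big)=\kappa\,f\big(A_{uu'}^{\,n}\,r_s\big),\qquad\text{where }f(x):=\ip{\ell_i}{A_ux}
\]
and $\kappa$ does not depend on $n$.

Suppose that $\uA(t)$ is tame and satisfies~\eqref{degenerate}, and put $B:=e^{-L|uu'|}A_{uu'}$. Then $|f(B^nr_s)|$ is a constant $\beta>0$, independent of $n$. There are two cases.

If $f$ and $f\circ B$ are proportional, then $B$ preserves the line $\ker f=A_u^{-1}\ker A_i$. So $A_{u'u}=A_uA_{uu'}A_u^{-1}$ preserves $\ker A_i$.

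Otherwise $(f,f\circ B)$ are linear coordinates on $\R^2$, in which $r_s$, $Br_s$ and $B^2r_s$ all have the form $(\pm\beta,\pm\beta)$. Two of these three vectors are then collinear, so $A_{uu'uu'}$ preserves the line $\R\,r_s$.

In both cases the matrix of a fixed nonempty word of $\Wscr$ preserves a line that is independent of $t$. By~\eqref{speed}, this happens for only finitely many $t\in\Lambda$.
\end{proof}

\begin{remark}
The parametric results of~\cite{DDGK2} are also stated for $\log\norm{A^nv}$, for almost every direction with respect to the stationary measure. That measure is carried by the directions of the vectors $v=A_ur_j$, with $j\in\Asing$ and $u\in\Wscr$, and our proofs cover each such vector. Indeed, $\norm{A_wv}=\norm{A_{juw}}$ for every word $w$. So by~\eqref{tame} and~\eqref{factor}, every tame cocycle satisfies
\[
\big|\log\norm{A^nv}-nL-S_{N_n}\big|\le2KR_n+K(|u|+1).
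\]
The extra constant does not affect the proof of Theorem~\ref{tame clt}. The bound on $D_n$ in the proof of Theorem~\ref{tame ldt} gives the LDT estimate for $\log\norm{A^nv}$, with $\varepsilon/2$ in place of $\varepsilon$ in the exponent, as soon as $n\ge2K(|u|+1)/\varepsilon$.
\end{remark}

\end{document}
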